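\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Va}{\mathbb{V}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\textbf{A short proof of the rooted approximation of\\ random unlabelled block-weighted graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stufler showed that a subcritical random unlabelled block-weighted graph is, up to an exponentially small error in total variation, a random rooted graph with a graph of stochastically bounded size glued to its root. We derive this from one observation on cutvertices and one counting inequality. The calculus of cycle-pointed species and the theory of Gibbs partitions are not needed. We also recover the Gromov--Hausdorff--Prokhorov scaling limit, the diameter tail bound and the strengthened Benjamini--Schramm limit.
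\end{abstract}

\section{Introduction and main results}

Large random graphs from subcritical classes, such as outerplanar or series-parallel graphs, resemble trees. They converge after rescaling to the Brownian tree, whether they are labelled~\cite{PSW}, unlabelled and rooted~\cite{S18}, or unlabelled and unrooted~\cite{S21}. The last model has no recursive description, and the number of inequivalent ways to root a graph varies from graph to graph. The main theorem of Stufler~\cite{S21} overcomes this by reducing the unrooted model to the rooted one. The purpose of this note is to give a short proof of that theorem.

Fix isomorphism-invariant weights $\iota(B)\ge 0$, not all zero, on the $2$-connected graphs, among which we count $K_2$. The weight $\omega(C)$ of a connected graph is the product of the weights of its blocks, and a single vertex has weight $1$. Let $c_n$ and $a_n$ be the total weights of the unlabelled connected $n$-vertex graphs without and with a root vertex. We consider only those $n$ with $a_n>0$, and let $\mC_n^\omega$ and $\mA_n^\omega$ be drawn from these two sets with probability proportional to $\omega$.

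Put $\cA_i(z)=\sum_A\omega(A)^iz^{|A|}$, summed over unlabelled rooted connected graphs. Let $\rho$ be the radius of convergence of $\cA=\cA_1$, and let $a=\cA(\rho)$. Define
\[
Z_\iota(s_1,s_2,\dots)=\sum_{k\ge1}\frac1{k!}\sum_{(B,\sigma)}\iota(B)s_1^{\sigma_1}s_2^{\sigma_2}\cdots,
\qquad
\cC_0(y)=\sum_{k\ge1}\frac{y^k}{k!}\sum_{(C,\sigma)}\omega(C).
\]
In the first series, $B$ is a $2$-connected graph on $\{*\}\cup[k]$, and $\sigma$ is an automorphism that fixes $*$ and has $\sigma_i$ cycles of length $i$ in $[k]$. In the second, $C$ is a connected graph on $[k]$ and $\sigma$ is an automorphism without fixed vertices. Finally, let
\begin{equation}\label{eq:g}
g(x,y)=\exp\Big(Z_\iota\big(x,\cA_2(y^2),\cA_3(y^3),\dots\big)+\sum_{i\ge2}\frac1iZ_{\iota^i}\big(\cA_i(y^i),\cA_{2i}(y^{2i}),\dots\big)\Big).
\end{equation}
We assume throughout the subcriticality condition of~\cite{S21} (see also Appendix~\ref{sec:app}): for some $\epsilon>0$,
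\begin{equation}\label{eq:H}
\rho>0,\qquad g(a+\epsilon,\rho+\epsilon)<\infty,\qquad \cC_0(\rho+\epsilon)<\infty.
\end{equation}
In particular $\rho$ and $a$ are finite. The letters $M$ and $\delta$ denote positive constants that depend only on the weights and may change from line to line. For rooted graphs $D$ and $A$, we write $D+A$ for the unrooted graph obtained by identifying their roots.

\begin{theorem}\label{te:approx}
There are random rooted graphs $\mD_n$, independent of $(\mA_k^\omega)_k$, such that
\[
\mC_n^\omega\overset{d}{=}\mD_n+\mA^\omega_{n-d_n},
\]
where the number $d_n$ of non-root vertices of $\mD_n$ satisfies $\Pb(d_n\ge k)\le Mk^{-1/2}$ for all $n$ and $k\ge1$.
\end{theorem}

This contains \cite[Thm.~1.1]{S21}, which asserts $d_n=O_p(1)$ and a total variation error of at most $Me^{-\delta n}$. The absence of an error term is only a matter of bookkeeping, since we absorb an exponentially unlikely event into $\mD_n$.

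The proof in~\cite{S21} uses the cycle pointing theory of Bodirsky, Fusy, Kang and Vigerske~\cite{BFKV} to split the model into three species. Two of them need their own decomposition and their own estimate of an extended cycle index sum. One of these two also needs a Boltzmann sampler, an adaptation of the proofs for unlabelled Gibbs partitions~\cite{S20}, and a separate argument in a degenerate case. Stufler~\cite{S25} later avoided cycle pointing by counting the fixed points of a random automorphism. For trees and subcritical classes, he showed that forgetting the root of $\mA_n^\omega$ approximates $\mC_n^\omega$ with error $n^{-1/2+o(1)}$. That approximation is a different one, and does not give the exponential bound.

We equip the graph with a random automorphism and a random vertex, and prune it to a \emph{core} around the orbit of that vertex. The key observation is that any two fixed vertices of the core share a block. It implies that cores are among the objects counted by the very series $g$ that appears in the hypothesis. No further generating series has to be determined or estimated, and the theorem follows from the single inequality~\eqref{eq:key}. The only analytic input is the order of magnitude of $a_n$.

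Several ideas here are borrowed. Triples of a graph, an automorphism and a vertex also underlie~\cite{BFKV}, and the core is a case-free substitute for the decomposition at the centre of a cycle in~\cite{BFKV,S21}. Cutting off the largest attached graph is taken from~\cite{S21}. Distinguishing only between fixed and moved vertices follows~\cite{PS,S18,S25}.

The two limit theorems of~\cite{S21} follow as applications.

\begin{theorem}\label{te:scaling}
Let $\mu_n$ be the uniform measure on the vertices of $\mC_n^\omega$. For some $c_\omega>0$, the space $(\mC_n^\omega,c_\omega n^{-1/2}d_{\mC_n^\omega},\mu_n)$ converges in distribution to the Brownian tree $\cT_\me$ in the Gromov--Hausdorff--Prokhorov (GHP) sense. Moreover, $\Pb(\diam\mC_n^\omega\ge x)\le M\exp(-\delta x^2/n)$ for all $n$ and $x\ge0$.
\end{theorem}

\begin{theorem}\label{te:local}
Let $v_n$ be a uniform vertex of $\mC_n^\omega$, and let $U_k$ denote the rooted ball of radius $k$. There is a random locally finite rooted graph $\hat\mC$ such that $d_{\mathrm{TV}}(U_{k_n}(\mC_n^\omega,v_n),U_{k_n}(\hat\mC))\to0$ whenever $k_n=o(\sqrt n)$.
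\end{theorem}

Theorem~\ref{te:approx} is proved in Sections~\ref{sec:dec} and~\ref{sec:main}, which can be read on their own. For Theorem~\ref{te:scaling} we also prove the rooted statement, starting from two results on random trees. Theorem~\ref{te:local} is deduced, as in~\cite{S21}, from the local limit of rooted graphs in~\cite{S18}.

\section{Limits of random trees}\label{sec:limits}

\subsection{The Brownian tree}

Let $\me$ be a Brownian excursion of duration one, and set $d_\me(s,t)=\me_s+\me_t-2\min_{[s\wedge t,s\vee t]}\me$. The Brownian tree $\cT_\me$ is the quotient of $[0,1]$ by this pseudometric. It is rooted at $0$ and carries the image of Lebesgue measure.

Suppose that $\varphi_n$ maps $[0,1]$ onto a finite rooted measured metric space $Y_n$, sending $0$ to the root and Lebesgue measure to the measure of $Y_n$. If
\begin{equation}\label{eq:crit}
\sup_{s,t}\big|d_{Y_n}(\varphi_n(s),\varphi_n(t))-d_\me(s,t)\big|\to0,
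\end{equation}
then $Y_n\to\cT_\me$ in the rooted GHP sense. Indeed, the pairs $(\varphi_n(t),t)$ form a correspondence of vanishing distortion that carries a coupling of the two measures; see \cite[Sec.~6]{Mi}.

\subsection{Trees with prescribed degrees}

Let $T$ be uniform among the plane trees with $N$ vertices, of which $N_r$ have $r$ children for each $r\ge0$. Let $h_1,\dots,h_N$ be the heights of its vertices in depth-first order, and set $h_0=0$.
\begin{enumerate}
\item[(T1)] \cite[Thm.~3]{BM} Let $\xi$ have mean $1$ and variance in $(0,\infty)$. Suppose that $N\to\infty$, that $N_r/N\to\Pb(\xi=r)$ for each $r$, that $\sum_rr^2N_r/N\to\Ex[\xi^2]$, and that the maximal degree is $o(\sqrt N)$. Then $(h_{\lceil Nt\rceil}/\sqrt N)_{0\le t\le1}$ converges in distribution to $2\me/\sqrt{\Va[\xi]}$ for the uniform norm.
\item[(T2)] \cite[Thm.~6, Prop.~8]{AD} There is an absolute constant $\gamma>0$ such that for all $x>0$,
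\[
\Pb(\max\nolimits_ih_i\ge x)\le5\exp\big(-\gamma(1-N_1/N)x^2/N\big).
\]
\end{enumerate}

\section{The block-decomposition of marked symmetries}\label{sec:dec}

\subsection{Symmetries and cells}

A \emph{symmetry} is a pair $(C,\sigma)$ of a labelled connected graph and one of its automorphisms. Its weight is $\omega(C)$. It is \emph{rooted} if $C$ has a root that is fixed by $\sigma$. By the orbit-stabilizer theorem, each unlabelled $n$-vertex graph is represented by exactly $n!$ symmetries on $[n]$, and the same holds with roots. So $\cA$ is the exponential generating series of rooted symmetries.

A \emph{cell} is a rooted symmetry in which every fixed non-root vertex shares a block with the root. P\'olya's substitution rule (see \cite{Jo} or \cite[Sec.~2.3, 4.3]{BLL}) shows that
\begin{equation}\label{eq:cells}
\text{cells have exponential generating series }\ xg(x,y)=x\sum_{j,m\ge0}g_{j,m}x^jy^m,
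\end{equation}
where $x$ marks fixed vertices and $y$ marks moved vertices. In detail, a rooted graph consists of the set $R$ of blocks at its root, with a rooted graph attached to each non-root vertex of $R$. The sets $R$ have cycle index sum $\exp(\sum_{i\ge1}Z_{\iota^i}(s_i,s_{2i},\dots)/i)$, the root not being counted. In a cell nothing is attached to the fixed vertices of $R$, so we substitute $s_1=x$. A cycle of length $i\ge2$ carries $i$ copies of an arbitrary rooted graph, all of whose vertices are moved, so we substitute $s_i=\cA_i(y^i)$. The result is~\eqref{eq:g}.

Every rooted symmetry arises uniquely from a cell by attaching rooted symmetries to its fixed non-root vertices. Hence
\begin{equation}\label{eq:rec}
\cA(z)=zg(\cA(z),z).
\end{equation}
The series $zg(x,z)$ has non-negative coefficients, is nonlinear in $x$, and converges at $(a+\epsilon,\rho+\epsilon)$. For such equations, the standard theorem \cite[Thm.~28]{BBY} states that $a_n\rho^nn^{3/2}$ tends to a positive constant along one residue class, outside of which $a_n=0$. We only need that
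\begin{equation}\label{eq:an}
M^{-1}\le a_n\rho^nn^{3/2}\le M\qquad\text{whenever }a_n>0.
\end{equation}

\subsection{The core}

A \emph{marked symmetry} $(C,\sigma,v)$ is a symmetry with an arbitrary distinguished vertex $v$. Let $O$ be the orbit of $v$ under $\sigma$. Let $K$ be the subgraph consisting of $O$ and of all blocks that share an edge with some path between two vertices of $O$. (Paths do not repeat vertices, so $K=\{v\}$ if $v$ is fixed.)

The graph $K$ is connected and $\sigma$-invariant. Since every cycle of $C$ lies within a block, deleting the edges of $K$ from $C$ leaves exactly one component $C_u$ for each vertex $u$ of $K$. The automorphism $\sigma$ maps $C_u$ onto $C_{\sigma(u)}$.

If $u\in K$ is fixed, we call the rooted symmetry induced on $C_u$, with root $u$, a \emph{piece}. Every fixed vertex of $C$ lies in a piece. The \emph{core} $H$ is the marked symmetry that remains when the non-root vertices of all pieces are deleted. Its fixed vertices are the roots of the pieces. Each block of $C$ belongs either to the core or to one piece, so $\omega(C)$ is the product of the weights of the core and the pieces.

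\begin{lemma}\label{le:core}
\begin{enumerate}
\item[(i)] Replacing the pieces by arbitrary rooted symmetries with the same vertex sets and roots does not change the core.
\item[(ii)] The core, rooted at any of its fixed vertices, is a cell.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The orbit $O$ lies in the core, and a path between vertices of the core never visits a non-root vertex of a piece. So $O$ and $K$ do not change.

(ii) Suppose that two distinct fixed vertices $u,u'\in K$ share no block. Then some cutvertex $w$ separates them. All such cutvertices lie on a shortest path from $u$ to $u'$, so they have distinct distances from $u$. As $\sigma$ permutes them and preserves the distance from $u$, it fixes $w$.

The components of $C-w$ containing $u$ and $u'$ are therefore $\sigma$-invariant, and the single orbit $O$ cannot meet both. Say it misses the component $W$ of $u$. A path between vertices of $O$ cannot enter $W$, for it would visit $w$ twice. But every block containing $u$ lies in $W\cup\{w\}$, so each of its edges has an end in $W$. Hence $u\notin K$, a contradiction.
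\end{proof}

\section{Passing to rooted graphs}

\subsection{A proof of Theorem~\ref{te:approx}}\label{sec:main}

Draw a marked symmetry $(C,\sigma,v)$ on $[n]$ with probability proportional to $\omega(C)$. The isomorphism class of $C$ is distributed as $\mC_n^\omega$. Since a graph has at most $n$ rootings, the normalizing constant satisfies
\begin{equation}\label{eq:norm}
n!\,nc_n\ge n!\,a_n.
\end{equation}
Let $\cF$ be the event that $\sigma$ has a fixed vertex. By \eqref{eq:H} and \eqref{eq:an},
\begin{equation}\label{eq:nofix}
\Pb(\cF^c)=\frac{[y^n]\cC_0(y)}{c_n}\le\frac{n[y^n]\cC_0(y)}{a_n}\le Me^{-\delta n}.
\end{equation}

\paragraph{The coupling.}
Condition on the core $H$ and on the vertex sets of the pieces. By Lemma~\ref{le:core}(i), the pieces then range freely over all rooted symmetries with the given vertex sets and roots, and their weights multiply. Each unlabelled rooted graph with $r$ vertices is represented by $(r-1)!$ such symmetries. Thus, conditionally,
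\begin{equation}\label{eq:indep}
\text{the pieces are independent, and a piece with $r$ vertices is distributed as $\mA_r^\omega$.}
\end{equation}

On $\cF$, let $C_u$ be the piece with the most vertices, ties being broken by the label of $u$. Let $\mD_n$ be the graph $C$ with the non-root vertices of $C_u$ deleted, rooted at $u$. The choice of $u$ depends only on the data on which we conditioned. So, given $\mD_n$, the piece $C_u$ is distributed as $\mA^\omega_{n-d_n}$. On $\cF^c$, let $\mD_n$ be all of $C$, rooted at $v$; then $\mA^\omega_{n-d_n}$ is a single vertex. This proves the identity in distribution.

\paragraph{The size of $\mD_n$.}
Let $(\xi,\zeta),X_1,X_2,\dots$ be independent, with
\begin{equation}\label{eq:xi}
\Pb(\xi=j,\zeta=m)=\frac{g_{j,m}a^j\rho^m}{g(a,\rho)},\qquad\Pb(X_i=r)=\frac{a_r\rho^r}{a}.
\end{equation}
By~\eqref{eq:H}, the variable $S=1+\xi+\zeta$ has an exponential tail. We claim that for all $n$, $s$ and $k$,
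\begin{equation}\label{eq:key}
\Pb(\cF,\ |H|=s,\ d_n=k)\le Ms^{5/2}\,\Pb(S=s,\ \zeta+X_1+\dots+X_\xi=k).
\end{equation}

By Lemma~\ref{le:core}(ii), each outcome counted on the left is specified by the following data:
\begin{itemize}
\item a cell with root $u$, $j$ further fixed vertices and $m$ moved vertices, where $1+j+m=s$;
\item one of its $s$ vertices, namely $v$;
\item a rooted symmetry of size $n-k$ attached at $u$;
\item rooted symmetries of total size $k-m$ attached at the other $j$ fixed vertices.
\end{itemize}
By \eqref{eq:cells}, \eqref{eq:norm} and the product rule for exponential generating series, the left side of~\eqref{eq:key} is at most
\[
s\,\frac{a_{n-k}}{a_n}\sum_{j+m=s-1}g_{j,m}\,[z^{k-m}]\cA(z)^j
=s\,\frac{a_{n-k}}{a_n\rho^k}\,g(a,\rho)\,\Pb(S=s,\ \zeta+X_1+\dots+X_\xi=k).
\]
Since $C_u$ is the largest piece, there are no such outcomes unless $n\le s(n-k)$. In that case \eqref{eq:an} gives $a_{n-k}/(a_n\rho^k)\le Ms^{3/2}$, and \eqref{eq:key} follows.

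The right side of~\eqref{eq:key} does not depend on $n$, and its sum over $s$ and $k$ is $M\Ex[S^{5/2}]<\infty$. With~\eqref{eq:nofix}, this already shows $d_n=O_p(1)$.

To obtain the rate, note that $\Pb(X_1\ge t)\le Mt^{-1/2}$ by~\eqref{eq:an}. Given $(\xi,\zeta)$, the variable $\zeta+X_1+\dots+X_\xi$ is a sum of fewer than $S$ terms, each equal to $1$ or to some $X_i\ge1$. So it is at least $k$ with conditional probability at most $MS(S/k)^{1/2}$. Hence $\Pb(\cF,\,d_n\ge k)\le M\Ex[S^4]k^{-1/2}$. The event $\cF^c$ contributes only if $k<n$, and then at most $Me^{-\delta k}$. This proves Theorem~\ref{te:approx}.\qed

\subsection{A proof of Theorem~\ref{te:scaling}}

We use the following facts on rooted graphs, which are proved in Section~\ref{sec:rooted}.

\begin{lemma}\label{le:rooted}
There is a constant $c_\omega>0$ with the following properties.
\begin{enumerate}
\item[(i)] With the uniform measure and distances multiplied by $c_\omega n^{-1/2}$, the graph $\mA_n^\omega$ converges in distribution to $\cT_\me$ in the rooted GHP sense. The rescaled distance from the root to a uniform vertex converges in distribution to an almost surely positive limit.
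\item[(ii)] $\Pb(\diam\mA_n^\omega\ge x)\le M\exp(-\delta x^2/n)$ for all $n$ and $x\ge0$.
\end{enumerate}
\end{lemma}

After rescaling, the GHP distance between $\mD_n+\mA^\omega_{n-d_n}$ and $\mA^\omega_{n-d_n}$ is at most $c_\omega d_n/\sqrt n+d_n/n$. As $d_n$ is stochastically bounded and independent of $(\mA_k^\omega)_k$, the scaling limit follows from Lemma~\ref{le:rooted}(i).

For the tail bound, sum \eqref{eq:key} over $k$ and use \eqref{eq:nofix} to get $\Pb(|H|\ge t)\le Me^{-\delta t}$, uniformly in $n$. There are at most $|H|$ pieces, and $\diam C$ is at most $|H|$ plus twice the largest diameter of a piece. By \eqref{eq:indep} and Lemma~\ref{le:rooted}(ii),
\[
\Pb(\diam C\ge x)\le\Pb(|H|\ge x/2)+\Ex[|H|]\,M\exp\big(-\delta x^2/(16n)\big).
\]
This suffices, since we may assume $x\le n$, and then $x\ge x^2/n$.\qed

\subsection{A proof of Theorem~\ref{te:local}}

By \cite[Thm.~6.13]{S18}, there is a graph $\hat\mC$ for which the statement holds with $\mA_n^\omega$ in place of $\mC_n^\omega$. As $d_n$ is stochastically bounded, we may condition on $\mD_n$ being a fixed graph with $k$ non-root vertices. With probability $1-k/n$ the vertex $v_n$ lies in $\mA^\omega_{n-k}$, and it is then uniform there. By Lemma~\ref{le:rooted}(i), its distance from the root exceeds $k_n$ with probability tending to one. In that case its balls of radius $k_n$ in $\mA^\omega_{n-k}$ and in $\mD_n+\mA^\omega_{n-k}$ coincide.\qed

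\section{The rooted scaling limit}\label{sec:rooted}

It remains to prove Lemma~\ref{le:rooted}. We use the tree of fixed points from~\cite{PS,S18}, compare distances as in~\cite{PSW,S18}, and compare measures in depth-first order as in~\cite{S21}. Since $\xi$ and $\zeta$ may be dependent, we condition on the degrees of this tree, a device used in~\cite{BM,ABST}.

\subsection{The tree of fixed points}

Draw a rooted symmetry $(A,\sigma)$ with root $o$, giving each rooted symmetry on $[r]$, $r\ge1$, probability $\omega(A)\rho^r/(a\,r!)$. Under $\Pb_n=\Pb(\,\cdot\mid|A|=n)$ the graph $A$ is distributed as $\mA_n^\omega$, and \eqref{eq:an} yields
\begin{equation}\label{eq:cond}
\Pb_n(\cdot)\le Mn^{3/2}\,\Pb(\cdot).
\end{equation}

In the decomposition behind~\eqref{eq:rec}, weights multiply and sizes add. So under $\Pb$ the cell at the root has $\xi$ fixed non-root vertices and $\zeta$ moved vertices, with the law~\eqref{eq:xi}. Given this cell, the attached symmetries are, up to isomorphism, independent copies of $(A,\sigma)$. Call the fixed non-root vertices of the cell the children of $o$, order them uniformly at random, and iterate. The fixed vertices then form a Galton--Watson tree $T$ with offspring law $\xi$, whose vertices carry independent cells.

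We have $\Ex[\xi]=\rho\,\partial_xg(a,\rho)=1$. Otherwise the implicit function theorem, applied to~\eqref{eq:rec}, would continue $\cA$ analytically to $\rho$, contradicting Pringsheim's theorem. Also $\Pb(\xi=0)>0$, so $\Va[\xi]>0$.

Let $u_1,\dots,u_N$ be the vertices of $T$ in depth-first order, and let $h$ denote height in $T$. Their cells are the first $N$ terms of an i.i.d.\ sequence, with sizes $S_i=1+\xi_i+\zeta_i$, and $|A|=S_1+\dots+S_N$. For centred i.i.d.\ variables $Y_i$ with all moments finite, Markov's inequality for the $2p$-th moment gives
\begin{equation}\label{eq:mom}
\Pb(|Y_1+\dots+Y_k|\ge t)=O\big((k/t^2)^p\big)\qquad\text{for each fixed integer }p\ge1.
\end{equation}
Put $\lambda=\Ex[S]$. By \eqref{eq:cond}, \eqref{eq:mom} and a union bound over indices up to $n$, with $\Pb_n$-probability tending to one,
\begin{equation}\label{eq:good}
\max_{i\le N}S_i\le n^{1/3}\qquad\text{and}\qquad\max_{k\le N}|S_1+\dots+S_k-\lambda k|\le n^{2/3}.
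\end{equation}
In particular $N=n/\lambda+O(n^{2/3})$. The same argument applies to the partial sums of $\xi_i^2$ and of $\mathbf 1_{\{\xi_i=r\}}$. Hence the degrees of $T$ satisfy the hypotheses of (T1) in probability.

Both the probability of a given plane tree and the conditional law of $|A|$ given that tree depend only on its degree counts. So under $\Pb_n$ the tree $T$ is uniform given its degree counts. Applying (T1) conditionally, we obtain
\begin{equation}\label{eq:height}
\big(h(u_{\lceil Nt\rceil})/\sqrt n\big)_{0\le t\le1}\ \overset{d}{\longrightarrow}\ 2\me/\sqrt{\lambda\Va[\xi]}
\end{equation}
for the uniform norm, where $u_0=o$.

\subsection{Distances and measure}

For $r\ge1$, let $\Pb(\eta=r)$ be the expected number of children of $o$ at graph distance $r$ from $o$. This defines a probability law because $\Ex[\xi]=1$, and it has an exponential tail because $S$ does. Put $\kappa=\Ex[\eta]$, and let $\eta_1,\eta_2,\dots$ be independent copies of $\eta$. Every path in $A$ from $o$ to $u\in T$ passes through all ancestors of $u$. Induction on $k$ therefore gives
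\begin{equation}\label{eq:mto}
\Ex\big[\#\{u\in T:h(u)=k,\ d_A(o,u)=r\}\big]=\Pb(\eta_1+\dots+\eta_k=r).
\end{equation}

The following statements hold with $\Pb_n$-probability tending to one. By \eqref{eq:height}, all heights are at most $n^{3/5}$. By \eqref{eq:cond}, \eqref{eq:mom} and \eqref{eq:mto}, summed over $k\le n^{3/5}$, we then have $|d_A(o,u)-\kappa h(u)|\le n^{1/3}$ for all $u\in T$. If $u,u'\in T$ have last common ancestor $w$, then $d_A(u,u')$ differs from $d_A(o,u)+d_A(o,u')-2d_A(o,w)$ by at most twice the size of the cell of $w$. For $u=u_i$ and $u'=u_j$ with $i\le j$, the height of $w$ is within $1$ of $\min_{i\le l\le j}h(u_l)$. Hence, uniformly in $i\le j$,
\begin{equation}\label{eq:dist}
d_A(u_i,u_j)=\kappa\Big(h(u_i)+h(u_j)-2\min_{i\le l\le j}h(u_l)\Big)+O(n^{1/3}).
\end{equation}

List the $n$ vertices of $A$ as follows: first $u_1$ and the moved vertices of its cell, then $u_2$ and the moved vertices of its cell, and so on. Let $\varphi_n(t)$ be the $\lceil nt\rceil$-th vertex of the list, with $\varphi_n(0)=o$. This map sends Lebesgue measure to the uniform measure. By \eqref{eq:good}, the vertex $\varphi_n(t)$ is within distance $n^{1/3}$ of some $u_i$ with $i/N=t+O(n^{-1/3})$, uniformly in $t$.

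By Skorokhod's representation theorem, we may assume that \eqref{eq:height} holds almost surely, and that \eqref{eq:good} and \eqref{eq:dist} hold for all large $n$. The uniform continuity of $\me$ then gives~\eqref{eq:crit} for the metric $c_\omega n^{-1/2}d_A$, where
\[
c_\omega=\frac{\sqrt{(1+\Ex[\zeta])\,\Va[\xi]}}{2\,\Ex[\eta]}.
\]
Taking $s=0$ and $t$ uniform in~\eqref{eq:crit} shows that the rescaled distance from the root to a uniform vertex tends to $\me_t>0$. This proves Lemma~\ref{le:rooted}(i).

\subsection{The diameter}

For part (ii) we may assume $\sqrt n\le x\le n$. If $\diam A\ge x$, then some vertex has distance at least $x/2$ from $o$. So one of the following holds:
\begin{enumerate}
\item[(a)] some cell has at least $x/4$ vertices;
\item[(b)] some $u\in T$ has $h(u)\le x/(8\kappa)$ and $d_A(o,u)\ge x/4$;
\item[(c)] the height of $T$ exceeds $x/(8\kappa)$.
\end{enumerate}
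By \eqref{eq:cond}, \eqref{eq:mto} and Chernoff's bound, (a) and (b) have $\Pb_n$-probability at most $Mn^{5/2}e^{-\delta x}\le Mx^5e^{-\delta x}$.

For (c), put $p_0=\Pb(\xi=0)$. By \eqref{eq:cond} and Chernoff's bound, two things hold outside an event of $\Pb_n$-probability $Me^{-\delta n}$. The first $\lfloor n/(2\lambda)\rfloor$ cells have total size less than $n$. Also, for every $k$ between $n/(2\lambda)$ and $n$, at least $p_0k/2$ of $\xi_1,\dots,\xi_k$ vanish. Then $n/(2\lambda)<N\le n$, and $T$ has at least $p_0N/2$ leaves. Applying (T2) conditionally on the degree counts bounds the probability of (c) by $Me^{-\delta n}+5\exp(-\delta x^2/n)$. Since $x^2/n\le x\le n$, Lemma~\ref{le:rooted}(ii) follows.\qed

\appendix
\section{The subcriticality condition}\label{sec:app}

In the terms $i\ge2$ of~\eqref{eq:g} we wrote $\iota^i$, as in the functional equation used in~\cite{S21}. The definition of $g$ displayed in the introduction of~\cite{S21} has $\iota$ there instead. For weights in $\{0,1\}$ this makes no difference. In general, the condition with $\iota$ implies ours, so our results hold under either reading.

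To see this, put $t_P(y)=\omega(P)y^{|P|-1}$ for each unlabelled rooted graph $P$ with $|P|\ge2$ whose root lies in exactly one block. The sum over $i\ge2$ in~\eqref{eq:g} equals $\sum_{i\ge2}\sum_Pt_P(y)^i/i$. The term $i=2$ of the condition with $\iota$ forces $\cA_2((\rho+\epsilon)^2)<\infty$, so $\sum_Pt_P(\rho+\epsilon)^2<\infty$. Gluing copies of $P$ at the root shows $\rho\sum_{k\ge0}t_P(\rho)^k\le a<\infty$, so $t_P(\rho)<1$ for every $P$. Only finitely many $P$ have $t_P(\rho+\epsilon)>1/2$. Hence $\sup_Pt_P(y)<1$ for some $y\in(\rho,\rho+\epsilon)$, and the double sum converges at this $y$.

\end{document}
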